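\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\fs}{\operatorname{fs}}
\newcommand{\sd}{\operatorname{sd}}

\title{Many Flag Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\fs(d,n)$ be the number of flag simplicial $(d-1)$-spheres with $n$ labeled vertices. We prove that $\log \fs(d,n)=\Theta(n^2)$ for every $d\geq 5$, while for $3$-spheres
\[ \frac{n^2}{2^{C\sqrt{\log n}}}\leq \log \fs(4,n)=o(n^2), \]
where $C$ is an absolute constant. This determines the exponent of $n$ in the flag case of Kalai's enumeration problem for spheres. It also shows that, for each $d\geq4$, almost no flag $(d-1)$-sphere is polytopal.
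\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if its faces are exactly the cliques of its graph. A flag complex on $n$ vertices is therefore specified by $\binom n2$ bits, whatever its dimension. In this paper, we determine roughly how many of these bits remain free when the complex is required to be a sphere.

Without the flag condition, the enumeration of spheres is a classical problem; see \cite[Section~3]{survey} for a survey. Tutte \cite{tutte} showed that the number of combinatorial types of $2$-spheres with $n$ vertices grows exponentially. For fixed $d\geq4$, Goodman and Pollack \cite{gp} and Alon \cite{alon} proved that there are only $2^{O(n\log n)}$ types of simplicial $d$-polytopes, whereas Kalai \cite{kalai} constructed $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ simplicial $(d-1)$-spheres. For $3$-spheres, Pfeifle and Ziegler \cite{pz} obtained the lower bound $2^{\Omega(n^{5/4})}$. Nevo, Santos, and Wilson \cite{nsw} then reached $2^{\Omega(n^{d/2})}$ for all even $d\geq4$, which is optimal up to a factor of $\log n$ in the exponent. Novik and Zheng \cite{neighborly} studied the same problem for neighborly spheres.

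The flag case does not appear to have been treated, and we know of no published lower bound for it that exceeds $2^{O(n\log n)}$. The construction of \cite{nsw} illustrates the difficulty. It produces a polyhedral $3$-sphere with $\Omega(n^2)$ triangular bipyramids, each of which has two triangulations. One of the two has an edge lying in exactly three tetrahedra, and this cannot happen in a flag $3$-sphere. Barycentric subdivision restores flagness, but only by spending a new vertex on every bipyramid.

Let $\fs(d,n)$ denote the number of flag $(d-1)$-spheres on the vertex set $\{1,\dots,n\}$. All logarithms are to base $2$. We prove the following.

\begin{thm}\label{thm: main}
As $n\to\infty$, the following estimates hold.
\begin{enumerate}[(i)]
\item For every fixed $d\geq5$,
\[ \left(\frac1{36}-o(1)\right)n^2\leq \log\fs(d,n)\leq\binom n2. \]
\item There is an absolute constant $C>0$ such that
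\[ \frac{n^2}{2^{C\sqrt{\log n}}}\leq\log\fs(4,n)=o(n^2). \]
\end{enumerate}
\end{thm}

Thus $\log\fs(d,n)=n^{2-o(1)}$ for all $d\geq4$, and the order is exactly $n^2$ if and only if $d\geq5$. Since $\log n!=O(n\log n)$, the same estimates hold for combinatorial types. In particular, flag $3$-spheres are far fewer than arbitrary $3$-spheres, and for every $d\geq4$ the proportion of flag $(d-1)$-spheres that are polytopal tends to $0$.

We do not determine the best constant in (i) or the exact order in (ii). The two bounds in (ii) have the same form as the classical bounds of Ruzsa and Szemer\'edi \cite{rs} on the size of a graph in which every edge lies in exactly one triangle. A related phenomenon is known for surfaces of arbitrary genus: a graph in which every neighborhood induces a cycle has $o(n^2)$ edges \cite{cems}, and can have $n^{2-o(1)}$ edges \cite{ss}.

Our lower bounds grew out of a recent idea of Shah \cite{shah}. To find large independent sets in flag spheres, Shah takes a cubical sphere with many more facets than vertices and subdivides its cells using staircase triangulations (a choice he credits to Nevo). The result is flag because every clique is forced into a single cell. We use the same mechanism for prisms, but let the staircase vary from cell to cell. As in \cite{pz,nsw}, each cell then contributes an independent choice at no cost in vertices. For $d\geq5$, a single prism over a join of two cycles suffices. For $d=4$, we make many prisms share their vertices, in a pattern given by Behrend's construction \cite{behrend}, and complete their union to a sphere. The upper bound in (ii) comes from showing that a flag $3$-sphere can be recovered from $o(n^2)$ of its edges.

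\textbf{Organization of the paper.} Section~\ref{sec: bg} collects the background we need. In Section~\ref{sec: prisms}, we triangulate prisms and obtain many flag $4$-spheres. Section~\ref{sec: three} constructs many flag $3$-spheres, and Section~\ref{sec: recover} contains the recovery argument. These results are combined in Section~\ref{sec: main} to prove Theorem~\ref{thm: main}.

\section{Background}\label{sec: bg}

\subsection{Simplicial Complexes}

We write $G(\mc K)$ for the graph of a simplicial complex $\mc K$, $|\mc K|$ for its geometric realization, and $f_k$ for its number of $k$-dimensional faces. The \emph{join} $\mc K*\mc L$ of complexes on disjoint vertex sets consists of all unions of a face of $\mc K$ and a face of $\mc L$. For a new vertex $z$, the join $z*\mc L$ is a \emph{cone} over $\mc L$. The \emph{link} of a face $F$ consists of the faces disjoint from $F$ whose union with $F$ is a face. A subcomplex $\mc L$ of $\mc K$ is \emph{induced} if it contains every face of $\mc K$ whose vertices all lie in $\mc L$.

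\subsubsection{Flag Complexes}

Joins of flag complexes are flag, and so are edge subdivisions of flag complexes (see \cite{ln}). We also use the following fact, which is \cite[Lemma~2.1]{shah}.

\begin{lemma}\label{lem: cone}
If $\mc L$ is an induced subcomplex of a flag complex $\mc K$ and $z$ is a new vertex, then $\mc K\cup(z*\mc L)$ is flag.
\end{lemma}

Suspension turns distinct flag $(d-1)$-spheres into distinct flag $d$-spheres. We can also add any number of vertices to a flag sphere by subdividing one edge into a path, and the original sphere is determined by the new one together with that edge. Hence, for $d\geq2$ and $n'\geq n$,
\begin{equation}\label{eq: pad}
\fs(d+1,n+2)\geq\fs(d,n)\qquad\text{and}\qquad \fs(d,n')\geq\fs(d,n)/n^2.
\end{equation}

\subsection{Cell Complexes}

Let $\mc M$ be a finite regular CW complex, and let $\mc X$ be a subcomplex that is simplicial. Cells are taken to be closed. Go through the cells $\rho$ not in $\mc X$ in order of increasing dimension, and replace each by the cone from a new vertex $v_\rho$ over its already triangulated boundary. The result is the \emph{relative barycentric subdivision} $\sd(\mc M,\mc X)$. Its faces are the faces of $\mc X$ and the sets
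\[ F\cup\{v_{\rho_1},\dots,v_{\rho_k}\}, \]
where $\rho_1\subsetneq\dots\subsetneq\rho_k$ are cells not in $\mc X$ and $F$ is a possibly empty face of $\mc X$ contained in $\rho_1$. In particular, $\mc X$ is an induced subcomplex of $\sd(\mc M,\mc X)$.

\begin{lemma}\label{lem: sd}
Suppose that $\mc X$ is flag, and that $\rho\cap\mc X$ is an induced subcomplex of $\mc X$ for every cell $\rho$ not in $\mc X$. Then $\sd(\mc M,\mc X)$ is flag.
\end{lemma}

\begin{proof}
Consider a clique. Its vertices in $\mc X$ form a clique of $\mc X$, and hence a face $F$. Its other vertices, if there are any, correspond to pairwise nested cells $\rho_1\subsetneq\dots\subsetneq\rho_k$. All vertices of $F$ lie in $\rho_1$, and $\rho_1\cap\mc X$ is induced, so $F$ is contained in $\rho_1$. Thus the clique is a face.
\end{proof}

\subsection{Progressions and Triangles}

Let $m,r\geq2$ be integers, and put $q=8m$. The squared Euclidean norm takes at most $rm^2$ values on the $m^r$ vectors $s=(s_0,\dots,s_{r-1})$ with entries in $\{0,4,\dots,4(m-1)\}$. So at least $m^{r-2}/r$ of them have the same norm. Assume that $m^{r-2}/r\geq5$. Discarding one vector if necessary, we obtain a set $S$ of vectors of equal norm such that
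\begin{equation}\label{eq: behrend}
|S|\text{ is even},\qquad |S|\geq4,\qquad |S|\geq\frac{m^{r-2}}{2r}.
\end{equation}
This is Behrend's construction \cite{behrend}. Since a line meets a Euclidean sphere in at most two points, the equation $s+s'=2s''$ holds in $S$ only when $s=s'=s''$.

For $s\in S$, put $\sigma(s)=\sum_j s_jq^j$. Note that $2s_j\leq q-1$ for all $j$, and so $0\leq2\sigma(s)<q^r$. The next lemma turns approximate relations among these integers into exact relations among their leading digits.

\begin{lemma}\label{lem: digits}
Let $\delta_0,\dots,\delta_{r-1}$ be multiples of $4$ with $|\delta_j|\leq q-1$. If $\left|\sum_j\delta_jq^j\right|\leq3q^k$, then $\delta_j=0$ for all $j\geq k$.
\end{lemma}

\begin{proof}
If $j$ is the largest index with $\delta_j\neq0$, then the sum has absolute value at least $4q^j-(q^j-1)>3q^j$. Hence $j<k$.
\end{proof}

For the upper bound we need the \emph{triangle removal lemma} \cite{rs}: for every $\eta>0$ there is $\delta>0$ such that any $n$-vertex graph with at most $\delta n^3$ triangles can be made triangle-free by deleting at most $\eta n^2$ edges.

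\section{Flag Triangulations of a Prism}\label{sec: prisms}

Let $\mc K$ be a flag complex, and assign an integer $h(v)\geq0$ to each vertex $v$. Extend $h$ to $|\mc K|$ affinely on each face. The \emph{prism} over $\mc K$ of height $h$ is
\[ \{(y,t): y\in|\mc K|,\ 0\leq t\leq h(y)\}. \]
We triangulate it using the points $(v,i)$ with $0\leq i\leq h(v)$.

The \emph{steps} of a vertex $v$ are symbols $v^1,\dots,v^{h(v)}$, where $v^i$ stands for raising $v$ from height $i-1$ to height $i$. A \emph{schedule} assigns to every face $F$ a linear order on the steps of the vertices of $F$. We require that the steps of each vertex appear in their natural order, and that the order for $F$ restricts to the order for each subface. A schedule need not come from a single order on all steps. For $h\equiv1$, schedules are the locally acyclic orientations used by Santos \cite{santos} to triangulate products with an interval.

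Fix a schedule and a face $F$, and place the steps of $F$ at distinct points of the real line in the scheduled order. To the point $(v,i)$, where $v\in F$, associate the closed interval from $v^i$ to $v^{i+1}$. Here $v^0=-\infty$ and $v^{h(v)+1}=+\infty$. Declare a set of points over $F$ to be a face if their intervals have a common point. Doing this for every $F$ defines a complex $\mc T$. Over a single simplex, this is a version of the staircase triangulation \cite[Section~6.2]{deloera}.

\begin{lemma}\label{lem: stair}
The complex $\mc T$ is a flag triangulation of the prism. Its edges are the pairs $(v,i-1)(v,i)$, together with the pairs $(u,i)(v,j)$ such that $uv$ is an edge of $\mc K$, $u^i$ precedes $v^{j+1}$, and $v^j$ precedes $u^{i+1}$.
\end{lemma}

\begin{proof}
Finitely many intervals have a common point exactly when they meet pairwise. Whether two of our intervals meet is decided by the condition in the statement, which does not involve $F$. Hence the complexes defined over different faces agree on their overlaps, and the edges are as claimed. A clique of $\mc T$ projects to a clique of $\mc K$, that is, to a face $F$. The intervals of its vertices meet pairwise, so the clique is a face of $\mc T$.

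To see that $\mc T$ triangulates the prism, start with the zero function on a face $F$ and perform the steps of $F$ in order. Each step raises the current affine function by $1$ at one vertex. The region between the old graph and the new one is the simplex spanned by the points whose intervals contain that step. These simplices fill the part of the prism above $F$.
\end{proof}

The points $(v,0)$ induce a copy of $\mc K$ in $\mc T$, called the \emph{bottom}. Similarly, the points $(v,h(v))$ induce the \emph{top}.

Our first application uses a family of edges in a join of two cycles. De Loera, Fang, Lu, Wei, and Zheng \cite{dflwz} subdivided the same edges to improve Shah's bound on independent sets.

\begin{prop}\label{prop: four}
For every $m\geq2$, we have $\fs(5,6m+2)\geq2^{m^2}$.
\end{prop}

\begin{proof}
Let $\mc K$ be the join of two cycles of length $2m$, which is a flag $3$-sphere. Mark every second vertex of each cycle. Put $h=1$ on the marked vertices and $h=0$ on the others. There are $m^2$ edges $uv$ with both ends marked, and for each of them we decide whether $u^1$ or $v^1$ comes first. No face has more than two marked vertices, so each of the $2^{m^2}$ sets of decisions is a schedule.

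Attach to $\mc T$ one cone over its bottom and another over its top. The resulting complex has $6m+2$ vertices and is flag by Lemmas~\ref{lem: cone} and~\ref{lem: stair}. It is homeomorphic to $\{(y,t):-1\leq t\leq h(y)+1\}$ with each of the two ends collapsed to a point. This is the suspension of $|\mc K|$, and hence a $4$-sphere. Finally, $(u,1)(v,0)$ is an edge exactly when $u^1$ precedes $v^1$, so different schedules give different spheres.
\end{proof}

\section{Flag $3$-Spheres from Prisms}\label{sec: three}

The graph of a $2$-sphere has too few edges for the preceding proof to work one dimension lower. Instead, we use one prism over a polygon for each vector in Behrend's set. Throughout this section, $m$, $r$, $q$, and $S$ are as in \eqref{eq: behrend}, and the constants in $O(\cdot)$ are absolute.

\subsection{The Polygon}

Start with a triangle whose vertices have \emph{level} $0$. For $k=1,\dots,r$, glue a new triangle to each current boundary edge, and give its new vertex level $k$. Call the result $\mc P$ (see Figure~\ref{fig: polygon}), and write $k(v)$ for the level of $v$. A vertex is \emph{short} if it has level $r$, and \emph{long} otherwise. The following properties hold by induction on $r$.
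\begin{enumerate}[(P1)]
\item The complex $\mc P$ is a flag triangulation of a polygon with $3\cdot2^r$ vertices, all on the boundary. Long and short vertices alternate along the boundary, and no two short vertices are adjacent.
\item In every triangle of $\mc P$, the two largest levels differ by at most $1$.
\item The graph of $\mc P$ has a proper coloring $\lambda$ with colors $0,1,2$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,line join=bevel]
\draw[fill=blue!10] (90:1) \foreach \a in {120,150,...,420} {-- (\a:1)} -- cycle;
\draw[fill=blue!20] (90:1) \foreach \a in {150,210,270,330,390} {-- (\a:1)} -- cycle;
\draw[fill=blue!35] (90:1) -- (210:1) -- (330:1) -- cycle;
\foreach \a in {0,30,...,330} \fill (\a:1) circle (0.025);
\foreach \a in {90,210,330} \node at (\a:1.17) {\small $0$};
\foreach \a in {30,150,270} \node at (\a:1.17) {\small $1$};
\foreach \a in {0,60,...,300} \node at (\a:1.17) {\small $2$};
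\end{tikzpicture}
\caption{The polygon $\mc P$ for $r=2$, with each vertex labeled by its level.}
\label{fig: polygon}
\end{figure}

Put $h(v)=q^{r-k(v)}-1$, and give the step $v^i$ the \emph{time} $iq^{k(v)}$. A schedule is \emph{admissible} if it is obtained by sorting all steps by time and breaking ties in any way. Let $\mc T$ be the triangulation given by an admissible schedule. By Lemma~\ref{lem: stair}, every edge $(u,i)(v,j)$ of $\mc T$ with $u\neq v$ satisfies
\begin{equation}\label{eq: close}
uv\in\mc P\qquad\text{and}\qquad \left|iq^{k(u)}-jq^{k(v)}\right|\leq q^{\max\{k(u),k(v)\}}.
\end{equation}

The function $h$ vanishes only at the short vertices. If we draw $\mc P$ as a convex polygon, then rescaling vertical segments identifies the prism with the region under a concave function having the same zeros. Hence $\mc T$ is a $3$-ball.

For a long vertex $v$, let $Q_v$ be the path $(v,0),\dots,(v,h(v))$. The boundary of $\mc T$ consists of the bottom, the top, and the cones $(w,0)*Q_v$, one for each boundary edge $vw$ of $\mc P$ with $w$ short. In particular, it does not depend on the schedule. Replacing each $Q_v$ by a single edge $a_vb_v$ turns this boundary into a simplicial $2$-sphere $\Sigma$ with $O(2^r)$ faces. We call the edges $a_vb_v$ \emph{special}. No triangle of $\Sigma$ contains two of them.

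\subsection{Gluing the Prisms}

For each $s\in S$, choose an admissible schedule, and rename the vertices of the resulting triangulation by
\[ \phi_s(v,i)=\left(v,\ s_{\leq k(v)},\ iq^{k(v)}+\lambda(v)\sigma(s)\right). \]
Here $s_{\leq k}=(s_0,\dots,s_k)$ for $k<r$, and $s_{\leq r}=s$. Call the renamed ball $\mc B_s$. The three entries of a vertex $x$ are its \emph{type}, its \emph{prefix}, and its \emph{position} $p(x)\in[0,2q^r)$. Vertices of different balls with the same name are identified. Thus a vertex of high level occupies a long stretch of time but is shared by few balls, while the opposite holds at low levels.

Let $v$ be a long vertex of level $k$. The vertices of type $v$ with a given prefix have positions in a single residue class modulo $q^k$. Take all $2q^{r-k}$ triples with this type and prefix whose position lies in that class and in $[0,2q^r)$, and join them into a path in increasing order. Concatenate these paths over all prefixes, inserting one extra vertex of type $v$ between consecutive paths and one at each end. There are at most $q^{k+1}$ prefixes, so we obtain a path $L_v$ with at most $3q^{r+1}$ vertices. For each $s$, the image $\phi_s(Q_v)$ is a subpath of $L_v$ that avoids both of its ends. Define
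\[ \mc X=\bigcup_{s\in S}\mc B_s\ \cup\bigcup_{v\text{ long}}L_v. \]
The complex $\mc X$ has $O(2^rq^{r+1})$ vertices, and its vertex set does not depend on the schedules. Each $L_v$ is an induced subcomplex of $\mc X$.

An edge of $\mc X$ is a \emph{cross edge} if its ends have different types. Two vertices $x=\phi_s(u,i)$ and $y=\phi_s(v,j)$ are \emph{$s$-close} if \eqref{eq: close} holds. In that case
\begin{equation}\label{eq: pos}
\left|p(x)-p(y)-(\lambda(u)-\lambda(v))\sigma(s)\right|\leq q^{\max\{k(u),k(v)\}}.
\end{equation}
The ends of a cross edge of $\mc B_s$ are always $s$-close.

\begin{lemma}\label{lem: pair}
Suppose that $x,y$ are $s$-close and $x,y'$ are $s'$-close. If $y$ and $y'$ are equal, or are adjacent in some $L_v$, then $s=s'$.
\end{lemma}

\begin{proof}
Let $u$ be the type of $x$, let $v$ be the common type of $y$ and $y'$, and put $k=\max\{k(u),k(v)\}$. The extra vertices of $L_v$ separate different prefixes, so $y$ and $y'$ have the same prefix. Since $x$ also lies in both balls, $s_{\leq k}=s'_{\leq k}$.

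We have $|p(y)-p(y')|\leq q^k$. Applying \eqref{eq: pos} twice gives
\[ \left|(\lambda(u)-\lambda(v))(\sigma(s)-\sigma(s'))\right|\leq3q^k. \]
Since $|\lambda(u)-\lambda(v)|\in\{1,2\}$, Lemma~\ref{lem: digits} shows that $s_j=s'_j$ for all $j\geq k$ as well.
\end{proof}

In particular, each cross edge lies in exactly one ball, so distinct balls meet only within the paths $L_v$.

\begin{lemma}\label{lem: triple}
If three vertices of distinct types are pairwise adjacent in $\mc X$, then the three edges between them lie in the same ball.
\end{lemma}

\begin{proof}
The three types span a triangle of $\mc P$, so we may name the vertices $x_0,x_1,x_2$ in such a way that the type of $x_i$ has color $i$. Let $k$ be the largest of the three levels. Suppose that $x_0x_1\in\mc B_s$, $x_1x_2\in\mc B_{s'}$, and $x_0x_2\in\mc B_{s''}$. Combining the three instances of \eqref{eq: pos} gives
\[ |\sigma(s)+\sigma(s')-2\sigma(s'')|\leq3q^k. \]
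By Lemma~\ref{lem: digits}, $s_j+s'_j=2s''_j$ for all $j\geq k$.

By (P2), two of the three vertices have types of level at least $k-1$. One of our edges contains both of these vertices, and each of the other two edges contains one of them. Comparing prefixes, we find that $s_j=s'_j=s''_j$ for all $j<k$. Hence $s+s'=2s''$, and therefore $s=s'=s''$.
\end{proof}

\begin{prop}\label{prop: x}
The complex $\mc X$ is flag. As the schedules vary, we obtain at least $2^{|S|(q^r-1)}$ different complexes $\mc X$.
\end{prop}

\begin{proof}
Let $A$ be a clique. If all its vertices have the same type, then $A$ is a single vertex or an edge of some $L_v$. Otherwise, the cross edges in $A$ form a connected graph on $A$. Two of them that share a vertex lie in the same ball: this follows from Lemma~\ref{lem: pair} if their other ends have the same type, and from Lemma~\ref{lem: triple} if not. So all cross edges in $A$ lie in one ball $\mc B_s$. Any other edge in $A$ is an edge of some $L_v$ with both ends in $\phi_s(Q_v)$, so it also lies in $\mc B_s$. Since $\mc B_s$ is flag, $A$ is a face.

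Now fix two vertices $u,v$ of level $0$. For each $s\in S$ and $1\leq i\leq q^r-1$, the steps $u^i$ and $v^i$ have the same time, and we may order them as we please. The vertices $\phi_s(u,i)$ and $\phi_s(v,i-1)$ are adjacent in $\mc B_s$ exactly when $u^i$ comes first. They are $s$-close, so by Lemma~\ref{lem: pair} they are not adjacent in any other ball. Thus all $|S|(q^r-1)$ choices can be read off from $\mc X$.
\end{proof}

\subsection{Completing the Sphere}

The complex $\mc X$ has far more edges than vertices, so we must complete it to a sphere without adding a vertex for every face. We arrange the balls $\mc B_s$ around a circle containing all the paths $L_v$, padding each ball with $O(2^r)$ cells. The padding is supplied by the next lemma, in which $c$ is a new vertex.

\begin{lemma}\label{lem: wedge}
There is a simplicial $3$-ball $\mc W$ with $O(2^r)$ faces that contains $c*\Sigma$ and has the following properties.
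\begin{enumerate}[(i)]
\item The boundary $\partial\mc W$ is the union of two discs $D^+$ and $D^-$ that meet in a cycle $Z$.
\item For each long $v$, the cycle $Z$ contains a path $P_v=a'_va_vb_vb'_v$, and $D^\pm$ contains a cone $z_v^\pm*P_v$ with $z_v^\pm\notin Z$. All vertices named here are distinct.
\item The intersection of $c*\Sigma$ with $\partial\mc W$ is the union of the special edges.
\item The subcomplex $\mc Y=(c*\Sigma)\cup\bigcup_v(z_v^+*P_v)\cup\bigcup_v(z_v^-*P_v)$ is induced in $\mc W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attaching a cone over a disc in the boundary of a $3$-ball gives another $3$-ball. If the disc consists of the boundary triangles containing a face $F$, then $F$ becomes an interior face, and the boundary undergoes a stellar subdivision at $F$. Starting with $c*\Sigma$, apply this operation to all triangles of $\Sigma$, then to all its non-special edges, and then to all its short vertices. Now (iii) holds.

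Let $v_1w_1v_2w_2\cdots$ be the boundary cycle of $\mc P$, with the $v_i$ long. Then $a_{v_1}b_{v_1}w_1a_{v_2}b_{v_2}w_2\cdots$ is a cycle in $\Sigma$. It survives in subdivided form on the new boundary, which it cuts into two discs $D^\pm$. A special edge $a_vb_v$ lies in two boundary triangles $a_vb_vz_v^\pm$, one in each disc. The vertices $z_v^\pm$ were introduced for the two triangles of $\Sigma$ containing $a_vb_v$. Hence they are not on the cycle, and they differ for different $v$.

Next, for each long $v$, attach a cone with apex $a'_v$ over the boundary triangles that contain $a_v$ but not $b_v$. Attach a cone with apex $b'_v$ in the same way, with the roles of $a_v$ and $b_v$ exchanged. Rerouting the cycle through these apexes gives (i) and (ii), and (iii) is unaffected. Finally, pass to the barycentric subdivision relative to $\mc Y$, which gives (iv).

In each of the four rounds of coning, the discs used have disjoint interiors. So each round, like the final subdivision, multiplies the number of faces by at most a constant.
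\end{proof}

\begin{prop}\label{prop: three}
There is an absolute constant $C_0$ such that $\fs(4,n_0)\geq2^{|S|(q^r-1)}$ for some $n_0\leq C_02^rq^{r+1}$.
\end{prop}

\begin{proof}
We extend each complex $\mc X$ to a flag $3$-sphere. For $s\in S$, modify a copy of $\mc W$ as follows.
\begin{enumerate}
\item Subdivide the three edges of each $P_v$ so that $P_v$ becomes $L_v$ and $a_vb_v$ becomes $\phi_s(Q_v)$.
\item Replace each cone $z_v^\pm*P_v$ by $z_v^\pm*L_v$.
\item Replace the ball $c*\Sigma$ by $\mc B_s$, whose boundary is the corresponding subdivision of $\Sigma$.
\end{enumerate}
Every simplex of $\mc W$ outside $\mc Y$ is kept as a single cell, although its boundary may have been subdivided. We obtain a regular CW decomposition $\mc W_s$ of the ball, in which $\mc Y$ has become a simplicial complex $\mc Y_s$. The only faces of $\partial\mc W$ containing $a_v$ or $b_v$ lie in the cones $z_v^\pm*P_v$. Therefore $\partial\mc W_s$, together with its division into $D^+$ and $D^-$, does not depend on $s$.

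Order $S$ cyclically, and glue consecutive balls $\mc W_s$ by the identity, alternately along $D^+$ and along $D^-$. This is possible because $|S|$ is even. The resulting CW complex $\mc M$ is a $3$-sphere. Indeed, the triple $(\mc W,D^+,D^-)$ is homeomorphic to the lens in $\mathbb S^3$ bounded by two great half-spheres that meet along a great circle at angle $2\pi/|S|$. Repeated reflection in these half-spheres tiles $\mathbb S^3$ by $|S|$ lenses in exactly our pattern.

Let $\mc X'\subseteq\mc M$ be the union of the $\mc Y_s$. By Lemma~\ref{lem: wedge}(iii), the balls $\mc B_s$ meet in $\mc M$ only within the paths $L_v$, just as they do in $\mc X$. So $\mc X'$ is obtained from $\mc X$ by attaching $|S|$ cones over each induced path $L_v$. It is flag by Proposition~\ref{prop: x} and Lemma~\ref{lem: cone}.

Let $\rho$ be a cell of $\mc W_s$ that is not in $\mc X'$. Then $\rho$ comes from a simplex of $\mc W$ outside $\mc Y$, and $\rho\cap\mc X'=\rho\cap\mc Y_s$. By Lemma~\ref{lem: wedge}(iv), this simplex meets $\mc Y$ in a single, possibly empty, face. That face does not contain $c$, so it lies in $\Sigma$ or in one of the cones $z_v^\pm*P_v$. Consequently, $\rho\cap\mc X'$ is a face of $\mc X'$, a subpath of some $L_v$, or a cone over such a subpath. In each case it is induced in $\mc X'$, because $L_v$ is induced.

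By Lemma~\ref{lem: sd}, $\sd(\mc M,\mc X')$ is a flag $3$-sphere, and it contains $\mc X$ as an induced subcomplex. Its vertex set does not depend on the schedules, and consists of the vertices of $\mc X$ together with $O(2^r|S|)$ others. Since $|S|\leq q^r$, it has $O(2^rq^{r+1})$ vertices in all. Different complexes $\mc X$ give different spheres, so Proposition~\ref{prop: x} completes the proof.
\end{proof}

\section{Recovering a Flag $3$-Sphere from Few Edges}\label{sec: recover}

Let $\mc K$ be a flag $3$-sphere with $n$ vertices. The link of a vertex is a $2$-sphere. The link of an edge $e$ is the cycle induced on the common neighbors of its ends. Its length is the \emph{degree} $\deg e$, which is at least $4$. Euler's formula and double counting give
\begin{equation}\label{eq: euler}
f_3=f_1-n\leq n^2/2,\qquad f_2=2f_3\leq n^2,\qquad \sum_e\deg e=6f_3\leq3n^2.
\end{equation}

Let $E$ be the set of edges of degree greater than $4$. Fix an integer $\Delta\geq4$. An edge is \emph{heavy} if its degree exceeds $\Delta$, and \emph{light} otherwise. A tetrahedron is \emph{regular} if it has two disjoint heavy edges and its other four edges have degree $4$. For example, all tetrahedra in a join of two long cycles are regular.

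\begin{lemma}\label{lem: regular}
If $n$ is sufficiently large in terms of $\Delta$, then $|E|\leq100n^2/\Delta$, and at most $500n^2/\Delta$ tetrahedra are not regular.
\end{lemma}

\begin{proof}
Let $H$ be the set of heavy edges. By \eqref{eq: euler}, $|H|\leq3n^2/\Delta$. The graph of $\mc K$ has at most $n^2$ triangles, so by the triangle removal lemma some set of at most $n^2/\Delta^2$ edges contains an edge of every triangle. A light edge lies in at most $\Delta$ triangles. Hence at most $n^2/\Delta$ triangles have no heavy edge.

A triangle with heavy edges $vx$ and $vy$ corresponds to an edge $xy$ in the link of $v$ between two $H$-neighbors of $v$. The link is planar, so the number of these edges is at most three times the number of $H$-neighbors of $v$. Summing over $v$, we see that at most $6|H|\leq18n^2/\Delta$ triangles have two or more heavy edges.

Call a tetrahedron \emph{good} if each of its triangles has exactly one heavy edge. By the above, the number $b$ of other tetrahedra is at most $38n^2/\Delta$. A good tetrahedron has exactly two heavy edges, and they are disjoint. Counting incidences between light edges and tetrahedra gives $\sum_{e\text{ light}}\deg e\leq4f_3+2b$. There are at least $f_3-|H|$ light edges, so
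\[ \sum_{e\text{ light}}(\deg e-4)\leq2b+4|H|\leq88n^2/\Delta. \]
Every term of this sum is nonnegative. Thus $E$ contains at most $88n^2/\Delta$ light edges, and $|E|\leq91n^2/\Delta$. Since $\deg e\leq5(\deg e-4)$ for $e\in E$, these light edges lie in at most $440n^2/\Delta$ tetrahedra. All remaining good tetrahedra are regular.
\end{proof}

The \emph{$E$-closure} of a graph is obtained by applying the following rule for as long as it adds edges: if $xy$ is an edge not in $E$, and $z_1z_2z_3z_4$ is a path among the common neighbors of $x$ and $y$, add the edge $z_1z_4$. The rule is monotone, so the result depends only on the initial graph and on $E$. The $E$-closure of a subgraph of $G(\mc K)$ is again a subgraph of $G(\mc K)$, because the link of $xy$ is a $4$-cycle.

\begin{prop}\label{prop: recover}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. Then $|E|\leq\varepsilon n^2$, and $G(\mc K)$ is the $E$-closure of a subgraph with at most $\varepsilon n^2$ edges.
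\end{prop}

\begin{proof}
Let $\ell$ and $\Delta>\ell$ be large integers, to be chosen at the end. Select each heavy edge independently with probability $\ell^{-1/2}$. Let $G_0$ consist of the edges of all tetrahedra that contain a selected edge. By \eqref{eq: euler}, the expected number of edges of $G_0$ is at most $18n^2/\sqrt\ell$. Say that a tetrahedron is \emph{recovered} if all its edges lie in the $E$-closure of $G_0$.

Two tetrahedra are adjacent if they share a triangle. Call a tetrahedron \emph{deep} if all tetrahedra within distance $2\ell$ of it, including itself, are regular. By Lemma~\ref{lem: regular}, all but at most $4^{2\ell+1}\cdot500n^2/\Delta$ tetrahedra are deep.

Let $T$ be deep, with heavy edges $x_0x_1$ and $y_0y_1$. Extend $x_0x_1$ to a path $x_0x_1\cdots x_{\ell+1}$ in the link of $y_0y_1$, and extend $y_0y_1$ to a path $y_0y_1\cdots y_{\ell+1}$ in the link of $x_0x_1$. We claim that, for $0\leq i,j\leq\ell$, the set
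\[ T_{i,j}=x_ix_{i+1}y_jy_{j+1} \]
is a tetrahedron within distance $i+j$ of $T$, and that its heavy edges are $x_ix_{i+1}$ and $y_jy_{j+1}$.

If $i=0$ or $j=0$, this follows from the choice of the paths and the depth of $T$. Otherwise, we use induction on $i+j$. The edge $x_iy_j$ is a light edge of the regular tetrahedron $T_{i-1,j-1}$, so its link is a $4$-cycle. The tetrahedra $T_{i,j-1}$, $T_{i-1,j-1}$, and $T_{i-1,j}$ supply three consecutive edges of this cycle, namely
\[ x_{i+1}y_{j-1},\qquad y_{j-1}x_{i-1},\qquad x_{i-1}y_{j+1}. \]
The fourth edge must be $y_{j+1}x_{i+1}$, so $T_{i,j}$ is a tetrahedron adjacent to $T_{i-1,j}$. It is regular because $T$ is deep, and it contains the heavy edge $y_jy_{j+1}$. This proves the claim.

The same argument shows that $T_{i-1,j-1}$, $T_{i,j-1}$, $T_{i-1,j}$, and $T_{i,j}$ are the four tetrahedra around the edge $x_iy_j\notin E$. By the closure rule, if the last three are recovered, then so is the first. Suppose now that $x_ax_{a+1}$ and $y_by_{b+1}$ are selected for some $0\leq a,b\leq\ell$. Then all $T_{a,j}$ and all $T_{i,b}$ are recovered. By downward induction, so is every $T_{i,j}$ with $i\leq a$ and $j\leq b$, including $T=T_{0,0}$. Hence $T$ fails to be recovered with probability at most $2(1-\ell^{-1/2})^{\ell+1}\leq2e^{-\sqrt\ell}$.

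Let $G_1$ be obtained from $G_0$ by adding the edges of all tetrahedra that are not recovered. The $E$-closure of $G_1$ is $G(\mc K)$, and the expected number of edges of $G_1$ is at most
\[ \left(\frac{18}{\sqrt\ell}+6e^{-\sqrt\ell}+\frac{3000\cdot4^{2\ell+1}}{\Delta}\right)n^2. \]
Choose $\ell$ and then $\Delta$ so that this quantity and $100n^2/\Delta$ are both at most $\varepsilon n^2$. Some outcome of the random selection then gives the required subgraph.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

It remains to choose parameters and count.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A flag complex is determined by its graph, so $\log\fs(d,n)\leq\binom n2$. For $d\geq5$, put $m=\lfloor(n-2d+8)/6\rfloor$. Proposition~\ref{prop: four} and \eqref{eq: pad} give $\fs(d,n)\geq2^{m^2}/n^2$ for large $n$. This proves (i).

For the lower bound in (ii), let $r=\lceil\sqrt{\log n}\,\rceil$, and let $m$ be the largest integer such that $C_02^r(8m)^{r+1}\leq n$. Here $C_0\geq1$ is the constant from Proposition~\ref{prop: three}. Then $m\to\infty$, so the set $S$ in \eqref{eq: behrend} exists for large $n$. Moreover,
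\[ m^{r+1}\leq n<C_02^r(16m)^{r+1}, \]
which gives $m\leq2^r$ and $m^{r+1}\geq n\,2^{-O(r)}$. With $q=8m$, we obtain
\[ |S|(q^r-1)\geq\frac{m^{r-2}}{2r}\cdot m^r=\frac{m^{2r+2}}{2rm^4}\geq\frac{n^2}{2^{O(r)}}. \]
By Proposition~\ref{prop: three} and \eqref{eq: pad}, it follows that
\[ \log\fs(4,n)\geq|S|(q^r-1)-2\log n\geq\frac{n^2}{2^{C\sqrt{\log n}}} \]
for an absolute constant $C$ and all sufficiently large $n$.

For the upper bound in (ii), fix $0<\varepsilon<1$. By Proposition~\ref{prop: recover}, for large $n$ every flag $3$-sphere on $\{1,\dots,n\}$ is determined by two graphs on this vertex set, each having at most $\varepsilon n^2$ edges. There are at most $(e/\varepsilon)^{\varepsilon n^2}$ such graphs. Therefore
\[ \log\fs(4,n)\leq2\varepsilon\log(e/\varepsilon)\,n^2. \]
Letting $\varepsilon\to0$ gives $\log\fs(4,n)=o(n^2)$.
\end{proof}

\end{document}
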